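\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\baire}{\omega^{\omega}}
\newcommand{\bsigma}{\mathbf{\Sigma}^0_2}
\newcommand{\bpi}{\mathbf{\Pi}^0_2}
\newcommand{\bdelta}{\mathbf{\Delta}^0_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pow}{\mathcal{P}(\omega)}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\title{Levels of discontinuity and ordinal mind changes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~de Brecht proved that a function between countably based $T_0$-spaces can be realized with an ordinal mind-change counter below $\alpha$ exactly when its level of discontinuity is at most $\alpha$, and exactly when it is $\cD_\alpha$-piecewise continuous. We give a short, self-contained proof. A single induction bounds the level by the counter, and retractions onto closed sets give a formula for the realizer. The same two elementary lemmas handle finitely many mind changes without a bound. We also derive de Brecht's Hausdorff--Kuratowski theorem for functions on quasi-Polish spaces without appealing to the Jayne--Rogers theorem.
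\end{abstract}

\section{Introduction}

There are two natural ways to measure the discontinuity of a function $f$ by an ordinal.

The first is topological, and is due to P.~Hertling \cite{hertling}. One restricts $f$ to the closure of its set of discontinuities, and repeats until nothing is left. The number of steps is the level $\Lev(f)$.

The second is computational. One tries to produce a name of $f(x)$ from a name of $x$, with permission to revise the answer finitely often, as in the work of M.~Ziegler \cite{ziegler}. Following R.~Freivalds and C.~Smith \cite{freivalds_smith}, each revision can be charged to a decreasing ordinal counter. M.~de Brecht \cite{debrecht} formalized these two kinds of revision by the jump operators $j_\Delta$ and $j_\alpha$.

The main theorem of \cite{debrecht} says that the two measurements agree on countably based $T_0$-spaces, and that both correspond to continuity on the successive differences of $\alpha$ open sets (Theorem~\ref{thm:main} below). A companion theorem characterizes $j_\Delta$-realizability, extending a result of A.~Andretta \cite{andretta}, and the two lead to a Hausdorff--Kuratowski theorem for functions. Since then, A.~Pauly \cite{pauly} has given a computable Hausdorff--Kuratowski theorem, and D.~Mourad \cite{mourad} has compared levels and mind changes with a rank for multivalued functions. We know of no second proof of the main theorem in its full generality.

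The proof in \cite{debrecht} begins with a separate theorem equating levels with piecewise continuity. It then recasts piecewise continuity in terms of indexing functions, which are defined by convergent sequences, and transfers these from names to points by lifting sequences. Finally, it builds the realizer as an oracle machine that interrupts and restarts partial computations. The last two steps need care. The lift of a sequence has to be chosen so that the counter is minimal along its tail, and interrupted guesses with the same counter have to be completed in the same way.

We replace this by one cycle of three implications. Comparing the counter directly with Hertling's sets removes the indexing functions, the sequences, and the separate proof that piecewise continuity bounds the level. Extending each partial realizer before it is used removes the machine, because no guess ever has to be interrupted.

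Several ingredients are borrowed. We keep from \cite{debrecht} the use of an open representation, the easy passage from levels to pieces, and the choice of the least index confirmed so far as the counter. Our induction is modeled on the comparison of mind-change bounds with accumulation order by W.~Luo and O.~Schulte \cite{luo_schulte}. The retraction is classical \cite[2.8 and 7.3]{kechris}. Extension from closed sets is also a known way to write a piecewise continuous function as an eventually constant limit; see T.~Banakh and B.~Bokalo \cite[Section~6]{banakh_bokalo} and their references.

Section~2 recalls the jump operators and proves the two lemmas. Section~3 gives the two characterizations, whose proofs are independent of each other. The whole proof of the main theorem consists of Lemmas~\ref{lem:down} and~\ref{lem:up} and Section~\ref{sec:alpha}, and it cites no other result. Section~4 treats quasi-Polish domains, and Section~5 concludes.

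We use the Borel classes for general spaces as in \cite{quasipolish}. A set is $\bsigma$ if it is a countable union of differences of open sets, $\bpi$ if its complement is $\bsigma$, and $\bdelta$ if it is both. In metrizable spaces, $\bsigma$ and $\bpi$ mean $F_\sigma$ and $G_\delta$. A function is \emph{continuous on} a set if its restriction to that set is continuous. We write $p\res n$ for the prefix of $p\in\baire$ of length $n$. When working in a subspace of $\baire$, we write $[\sigma]$ for the set of its points that extend the finite sequence $\sigma$.

\section{Jump operators}

A \emph{representation} of a topological space $X$ is a partial surjection $\rho$ from $\baire$ onto $X$, and $p$ is a \emph{name} of $\rho(p)$. The representation is \emph{admissible} if it is continuous and every continuous map from a subspace of $\baire$ to $X$ has the form $\rho\circ H$ with $H$ continuous.

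Throughout, $f\colon X\to Y$ is a function between spaces with admissible representations $\rho_X$ and $\rho_Y$, and $X$ is a countably based $T_0$-space. We will not need a countable basis for $Y$.

\subsection{Guesses and counters}

The operator $j_\Delta$ sends the code of an eventually constant sequence $(\xi_n)_{n\in\omega}$ in $\baire$ to its final value. For a countable ordinal $\alpha$, the operator $j_\alpha$ does the same for the code of a sequence $(\beta_n,\xi_n)_{n\in\omega}$ in which $\alpha>\beta_0\geq\beta_1\geq\cdots$ and $\xi_{n+1}=\xi_n$ whenever $\beta_{n+1}=\beta_n$. Ordinals below $\alpha$ are coded by natural numbers, and sequences by the usual homeomorphism $(\baire)^\omega\cong\baire$. For either operator $j$, we call $f$ \emph{$j$-realizable} if $f\circ\rho_X=\rho_Y\circ j\circ F$ for some continuous $F\colon\dom(\rho_X)\to\baire$. We will work with the components of $F$.

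\begin{definition}
Let $D\subseteq\baire$ and $g\colon D\to Y$. A \emph{guessing sequence} for $g$ is a sequence of continuous maps $G_n\colon D\to\baire$ such that, for each $p\in D$, the sequence $(G_n(p))_{n\in\omega}$ is eventually constant and its final value is a name of $g(p)$. An \emph{$\alpha$-counter} for it is a sequence of locally constant maps $c_n\colon D\to\alpha$ such that $c_{n+1}\leq c_n$ and
\[
c_{n+1}(p)=c_n(p)\ \Longrightarrow\ G_{n+1}(p)=G_n(p).
\]
\end{definition}

Thus $f$ is $j_\Delta$-realizable if and only if $f\circ\rho_X$ has a guessing sequence, and $j_\alpha$-realizable if and only if $f\circ\rho_X$ has a guessing sequence with an $\alpha$-counter.

\subsection{Passing between names and points}

We recall the standard representation of C.~Kreitz and K.~Weihrauch \cite{kreitz_weihrauch}. Give $\pow$ the topology generated by the sets $\{x\mid k\in x\}$. A basis $(B_k)_{k\in\omega}$ of $X$ gives an embedding $x\mapsto\{k\mid x\in B_k\}$, so we may regard $X$ as a subspace of $\pow$. Say that a sequence \emph{lists} $k$ if $k+1$ occurs in it. Let $P$ be the set of all $p\in\baire$ whose set $\delta(p)$ of listed numbers belongs to $X$. The surjection $\delta\colon P\to X$ is continuous. It is also open, since
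\[
\delta([\sigma])=\{x\in X\mid x\text{ contains every number listed by }\sigma\}.
\]
By admissibility, $\delta=\rho_X\circ T$ for some continuous $T$. Composing with $T$ turns guessing sequences and counters for $f\circ\rho_X$ into guessing sequences and counters for $f\circ\delta$.

\begin{lemma}\label{lem:down}
Let $W\subseteq P$ be open and $A\subseteq\delta(W)$. If $f\circ\delta$ is continuous on $W\cap\delta^{-1}(A)$, then $f$ is continuous on $A$.
\end{lemma}
\begin{proof}
For open $V\subseteq Y$ there is an open $W'\subseteq W$ with $W\cap\delta^{-1}(A\cap f^{-1}(V))=W'\cap\delta^{-1}(A)$. Applying $\delta$ gives $A\cap f^{-1}(V)=\delta(W')\cap A$, which is open in $A$.
\end{proof}

\begin{lemma}\label{lem:up}
Let $W\subseteq\baire$, let $C$ be closed in $W$, and let $g\colon C\to Y$ be continuous. Then there is a continuous $H\colon W\to\baire$ with $\rho_Y\circ H=g$ on $C$.
\end{lemma}
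\begin{proof}
If $C$ is empty, take $H$ constant. Otherwise, choose $q_\sigma\in[\sigma]\cap C$ whenever this set is non-empty. Define $r\colon W\to C$ by $r(p)=p$ for $p\in C$, and by $r(p)=q_\sigma$ for $p\notin C$, where $\sigma$ is the longest prefix of $p$ such that $[\sigma]$ meets $C$. Then $r$ is constant on each $[\tau]$ that misses $C$, and maps each $[\tau]$ that meets $C$ into itself. So $r$ is continuous, and admissibility gives a continuous $H$ with $\rho_Y\circ H=g\circ r$.
\end{proof}

\section{Levels of discontinuity}

\subsection{Characterizing $j_\Delta$-realizability}

The function $f$ is \emph{$\bdelta$-piecewise continuous} if $X$ is covered by countably many $\bdelta$-sets on each of which $f$ is continuous. In the next proof, the pieces and the category argument are those of \cite{debrecht}. The two lemmas replace the rest.

\begin{theorem}[M.~de Brecht \cite{debrecht}]\label{thm:delta}
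The function $f$ is $j_\Delta$-realizable if and only if it is $\bdelta$-piecewise continuous.
\end{theorem}
\begin{proof}
Let $(G_n)$ be a guessing sequence for $f\circ\delta$. The closed sets
\[
E_n=\{p\in P\mid G_m(p)=G_n(p)\text{ for all }m\geq n\}
\]
cover $P$, and $f\circ\delta=\rho_Y\circ G_n$ on $E_n$. The set $A_{\sigma,n}=\delta([\sigma])\setminus\delta([\sigma]\setminus E_n)$ is a difference of open sets, hence $\bdelta$. Since $[\sigma]\cap\delta^{-1}(A_{\sigma,n})\subseteq E_n$, Lemma~\ref{lem:down} shows that $f$ is continuous on $A_{\sigma,n}$. Each fiber $\delta^{-1}(x)$ is a non-empty $G_\delta$-subset of $\baire$, so the Baire category theorem gives $\sigma$ and $n$ with $\emptyset\neq[\sigma]\cap\delta^{-1}(x)\subseteq E_n$. This says that $x\in A_{\sigma,n}$.

Conversely, the preimage of a $\bdelta$-set under $\rho_X$ is $F_\sigma$ in $D=\dom(\rho_X)$. So $D$ is covered by closed sets $C_0,C_1,\ldots$ on each of which $f\circ\rho_X$ is continuous. Lemma~\ref{lem:up} gives continuous $H_i\colon D\to\baire$ with $\rho_Y\circ H_i=f\circ\rho_X$ on $C_i$. Put $G_n(p)=H_i(p)$ for the least $i$ such that $[p\res n]$ meets $C_i$. This index depends only on $p\res n$, and for large $n$ it is the least $i$ with $p\in C_i$. Hence $(G_n)$ is a guessing sequence for $f\circ\rho_X$.
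\end{proof}

\subsection{Characterizing $j_\alpha$-realizability}\label{sec:alpha}

\begin{definition}[P.~Hertling \cite{hertling}]
Define a decreasing sequence of closed sets by $\cL_0(f)=X$,
\[
\cL_{\beta+1}(f)=\cl\{x\in\cL_\beta(f)\mid f|_{\cL_\beta(f)}\text{ is discontinuous at }x\},
\]
and intersections at limit ordinals. The \emph{level} $\Lev(f)$ is the least $\beta$ with $\cL_\beta(f)=\emptyset$, or $\infty$ if there is none.
\end{definition}

\begin{definition}[M.~de Brecht \cite{debrecht}]
The function $f$ is \emph{$\cD_\alpha$-piecewise continuous} if $X$ has an open cover $(U_\beta)_{\beta<\alpha}$ such that $f$ is continuous on each $U_\beta\setminus\bigcup_{\gamma<\beta}U_\gamma$.
\end{definition}

\begin{theorem}[M.~de Brecht \cite{debrecht}]\label{thm:main}
Let $X$ and $Y$ be admissibly represented spaces, with $X$ countably based and $T_0$. For every $f\colon X\to Y$ and every countable ordinal $\alpha$, the following are equivalent:
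\begin{enumerate}
\item[(a)] $f$ is $j_\alpha$-realizable;
\item[(b)] $\Lev(f)\leq\alpha$;
\item[(c)] $f$ is $\cD_\alpha$-piecewise continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\cL_\beta$ for $\cL_\beta(f)$.

(a)$\Rightarrow$(b). Take a guessing sequence $(G_n)$ for $f\circ\delta$ with an $\alpha$-counter $(c_n)$. We show by induction on $\beta$ that
\begin{equation}\label{eq:counter}
\delta(p)\in\cL_\beta\ \Longrightarrow\ c_n(p)\geq\beta\text{ for all }n.
\end{equation}
Since $c_0<\alpha$ and $\delta$ is onto, this gives $\cL_\alpha=\emptyset$.

The zero and limit cases are immediate. Assume \eqref{eq:counter} for $\beta$, fix $n$, and consider the open set $W=\{p\in P\mid c_n(p)=\beta\}$. On $W\cap\delta^{-1}(\cL_\beta)$ the counter cannot drop any further, so the $n$-th guess is final and $f\circ\delta=\rho_Y\circ G_n$. By Lemma~\ref{lem:down}, $f$ is continuous on $\delta(W)\cap\cL_\beta$. As $\delta(W)$ is open, it misses the set of discontinuities of $f|_{\cL_\beta}$, and hence its closure $\cL_{\beta+1}$. So $\delta(p)\in\cL_{\beta+1}$ implies $c_n(p)\neq\beta$, and therefore $c_n(p)\geq\beta+1$.

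(b)$\Rightarrow$(c). Put $U_\beta=X\setminus\cL_{\beta+1}$. Then $\bigcup_{\gamma<\beta}U_\gamma=X\setminus\cL_\beta$ for every $\beta$. So $(U_\beta)_{\beta<\alpha}$ covers $X$, and its $\beta$-th piece is $\cL_\beta\setminus\cL_{\beta+1}$, which contains no discontinuity of $f|_{\cL_\beta}$.

(c)$\Rightarrow$(a). We work in $\dom(\rho_X)$, which is covered by the open sets $W_\beta=\rho_X^{-1}(U_\beta)$. The set $C_\beta=W_\beta\setminus\bigcup_{\gamma<\beta}W_\gamma$ is closed in $W_\beta$, so Lemma~\ref{lem:up} gives a continuous $H_\beta\colon W_\beta\to\baire$ with $\rho_Y\circ H_\beta=f\circ\rho_X$ on $C_\beta$. Let $m(p)$ be the least $m$ such that $[p\res m]$ lies in some $W_\beta$, and put
\[
c_n(p)=\min\{\beta<\alpha\mid [p\res(m(p)+n)]\subseteq W_\beta\},
\qquad
G_n(p)=H_{c_n(p)}(p).
\]
Both $m$ and $c_n$ are constant on $[p\res(m(p)+n)]$, so $c_n$ is locally constant and $G_n$ is continuous. Clearly $c_{n+1}\leq c_n$, and $G_n(p)$ changes only when $c_n(p)$ does. For large $n$, the value $c_n(p)$ is the least $\beta$ with $p\in W_\beta$. For this $\beta$ we have $p\in C_\beta$, so the final guess $H_\beta(p)$ is a name of $f(\rho_X(p))$.
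\end{proof}

\section{An application to the Hausdorff--Kuratowski theorem}

A space is \emph{quasi-Polish} if it is homeomorphic to a $\bpi$-subset of $\pow$; see \cite{quasipolish} for equivalent definitions. A function is \emph{$\bdelta$-measurable} if preimages of open sets are $\bdelta$.

In \cite{debrecht}, the Hausdorff--Kuratowski theorem for functions is deduced from the theorem of J.~E.~Jayne and C.~A.~Rogers \cite{jayne_rogers}. Only the following consequence of that theorem is needed, and we prove it directly. The statement is also a special case of \cite[Theorem~8.1]{banakh_bokalo}. The plan of building an open set from disjoint neighborhoods, while discarding finitely many bad candidates at each step, comes from M.~Ka\v{c}ena, L.~Motto Ros and B.~Semmes \cite{ros_semmes,kacena_etal}.

\begin{lemma}\label{lem:open}
Every $\bdelta$-measurable function $g$ from a non-empty Polish space $Z$ to a metrizable space $Y$ is continuous on some non-empty open set.
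\end{lemma}
\begin{proof}
Suppose not. For closed $N\subseteq Y$, put $O(N)=\inte\cl g^{-1}(N)$. The $G_\delta$-set $g^{-1}(N)$ is dense in $O(N)$, so the Baire category theorem gives
\begin{equation}\label{eq:meet}
O(M)\cap O(N)=O(M\cap N).
\end{equation}
Say that $N$ \emph{exposes} $z$ if $N$ is a closed neighborhood of $g(z)$ and $z\notin O(N)$. Every smaller closed neighborhood then exposes $z$ as well.

The exposed points are dense. Indeed, suppose an open set $U$ contains none. Let $z\in U$ and let $N$ be a closed neighborhood of $g(z)$, so that $U\cap O(N)$ is a neighborhood of $z$. For $z'\in U\cap O(N)$, every closed neighborhood of $g(z')$ meets $N$ by \eqref{eq:meet}, so $g(z')\in N$. Thus $g$ is continuous on $U$, and $U$ is empty.

Each fiber of $g$ is an $F_\sigma$-set with empty interior, hence meager. Being also $G_\delta$, it is nowhere dense. So every non-empty open set contains exposed points with infinitely many different values.

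Fix numbers $i(k)<k$, for $k\geq1$, so that each natural number occurs as $i(k)$ for infinitely many even and infinitely many odd $k$. We choose points $z_k$, exposed by pairwise disjoint sets $N_k$, such that
\[
z_0,\ldots,z_{k-1}\notin O(M_k),\qquad\text{where }M_k=N_0\cup\cdots\cup N_{k-1}.
\]
Start with any exposed point $z_0$ and a set $N_0$ exposing it. At step $k\geq 1$, remove $\cl g^{-1}(M_k)$ from the open ball of radius $2^{-k}$ about $z_{i(k)}$. The remaining open set $B$ is non-empty, since $z_{i(k)}\notin O(M_k)$. Take $k+1$ exposed points in $B$ with distinct values, and expose them by sets $N$ disjoint from each other and from $M_k$. By \eqref{eq:meet}, any two of the $k+1$ sets $O(M_k\cup N)$ intersect in $O(M_k)$, so one of them contains none of $z_0,\ldots,z_{k-1}$. Let $z_k$ and $N_k$ be the corresponding point and set. Since $B\cap O(M_k\cup N_k)\subseteq O(N_k)$, we also have $z_k\notin O(M_{k+1})$.

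Now let $V=\bigcup_k\inte N_{2k}$. Then $g(z_k)\in V$ exactly when $k$ is even. So $g^{-1}(V)$ and its complement both meet the Polish space $\cl\{z_k\mid k\in\omega\}$ in dense $G_\delta$-sets, which is impossible.
\end{proof}

\begin{theorem}[M.~de Brecht \cite{debrecht}]
Let $X$ be quasi-Polish. Then $f$ is $j_\Delta$-realizable if and only if it is $j_\alpha$-realizable for some countable $\alpha$. If $Y$ is separable and metrizable, these conditions hold if and only if $f$ is $\bdelta$-measurable.
\end{theorem}
\begin{proof}
Forgetting the counter turns a $j_\alpha$-realizer into a $j_\Delta$-realizer. If $f$ is $j_\Delta$-realizable, then the preimage of an open or closed set meets each piece from Theorem~\ref{thm:delta} in a $\bsigma$-set, so $f$ is $\bdelta$-measurable.

For the converses, embed $X$ in $\pow$ as a $\bpi$-set. Then $P$ is $G_\delta$ in $\baire$, hence Polish. Put $g=f\circ\delta$. Every non-empty closed $Z\subseteq P$ has a non-empty relatively open subset on which $g$ is continuous. If $f$ is $j_\Delta$-realizable, this follows from the Baire category theorem applied to the sets $Z\cap E_n$, with $E_n$ as in the proof of Theorem~\ref{thm:delta}. If $f$ is $\bdelta$-measurable and $Y$ is metrizable, it is Lemma~\ref{lem:open}.

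So the closed sets $\cL_\beta(g)$ decrease strictly until they are empty. As $P$ is countably based, $\alpha=\Lev(g)$ is countable. The identity is an admissible representation of $P$, so Theorem~\ref{thm:main} gives a guessing sequence for $g=f\circ\delta$ with an $\alpha$-counter. The proof of (a)$\Rightarrow$(b) then shows that $\Lev(f)\leq\alpha$, and $f$ is $j_\alpha$-realizable.
\end{proof}

\section{Conclusions}

Levels and mind-change bounds agree for two reasons. A counter cannot fall below $\beta$ on a name of a point of $\cL_\beta(f)$, and a realizer on a closed set of names extends continuously beyond that set.

The countable basis of $X$ entered the proof of Theorem~\ref{thm:main} only through the open surjection $\delta$. For spaces without a countable basis, A.~Callard and M.~Hoyrup \cite{callard_hoyrup} have shown that the complexity of a set can differ from the complexity of its set of names. It would be interesting to know for which of these spaces Theorem~\ref{thm:main} remains true.

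\begin{thebibliography}{99}

\bibitem{andretta}
A.~Andretta, \emph{More on Wadge determinacy}, Ann. Pure Appl. Logic \textbf{144} (2006), 2--32.

\bibitem{banakh_bokalo}
T.~Banakh and B.~Bokalo, \emph{On scatteredly continuous maps between topological spaces}, Topology Appl. \textbf{157} (2010), 108--122. arXiv:0801.2131.

\bibitem{quasipolish}
M.~de Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic \textbf{164} (2013), 356--381. arXiv:1108.1445.

\bibitem{debrecht}
M.~de Brecht, \emph{Levels of discontinuity, limit-computability, and jump operators}, in: Logic, Computation, Hierarchies, De Gruyter, 2014. arXiv:1312.0697.

\bibitem{callard_hoyrup}
A.~Callard and M.~Hoyrup, \emph{Descriptive complexity on non-Polish spaces}, STACS 2020, LIPIcs \textbf{154}, 8:1--8:16.

\bibitem{freivalds_smith}
R.~Freivalds and C.~H.~Smith, \emph{On the role of procrastination in machine learning}, Inform. and Comput. \textbf{107} (1993), 237--271.

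\bibitem{hertling}
P.~Hertling, \emph{Unstetigkeitsgrade von Funktionen in der effektiven Analysis}, Ph.D. thesis, FernUniversit\"at Hagen, 1996.

\bibitem{jayne_rogers}
J.~E.~Jayne and C.~A.~Rogers, \emph{First level Borel functions and isomorphisms}, J. Math. Pures Appl. \textbf{61} (1982), 177--205.

\bibitem{kacena_etal}
M.~Ka\v{c}ena, L.~Motto Ros, and B.~Semmes, \emph{Some observations on ``A new proof of a theorem of Jayne and Rogers''}, arXiv:1112.0350.

\bibitem{kechris}
A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{kreitz_weihrauch}
C.~Kreitz and K.~Weihrauch, \emph{Theory of representations}, Theoret. Comput. Sci. \textbf{38} (1985), 35--53.

\bibitem{luo_schulte}
W.~Luo and O.~Schulte, \emph{Mind change efficient learning}, Inform. and Comput. \textbf{204} (2006), 989--1011.

\bibitem{ros_semmes}
L.~Motto Ros and B.~Semmes, \emph{A new proof of a theorem of Jayne and Rogers}, arXiv:1112.0341.

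\bibitem{mourad}
D.~S.~Mourad, \emph{A rank for discontinuities of multivalued functions}, arXiv:2607.08909, 2026.

\bibitem{pauly}
A.~Pauly, \emph{Computability on the space of countable ordinals}, arXiv:1501.00386.

\bibitem{ziegler}
M.~Ziegler, \emph{Revising type-2 computation and degrees of discontinuity}, arXiv:cs/0607114.

\end{thebibliography}

\end{document}
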